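\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, mathtools}
\usepackage{a4wide}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

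\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}


\title[A converse theorem for magnetic modular forms]{A converse to the divisibility theorem for Fourier coefficients of meromorphic modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\"obrich and Schwagenscheidt showed that the meromorphic modular forms $f_{k,d,D}$ of weight $2k$ become magnetic under every Hecke operator which annihilates the cusp forms, meaning that the $n$-th coefficient becomes divisible by $n^{k-1}$. They asked whether subtracting a suitable cusp form always has the same effect. We prove that it does not, even up to bounded denominators, as soon as $k$ exceeds an absolute constant times $(dD)^2$. We also show that a Hecke operator which makes $f_{k,d,D}$ magnetic has to annihilate many eigenforms. Under Maeda's conjecture this gives the exact converse of their theorem in the above range. Finally, we show that the question has a positive answer over $\Q_p$, up to bounded denominators, for every prime $p$.
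\end{abstract}

\maketitle

\section{Introduction and statements of results}

The divisibility of Fourier coefficients by powers of primes dividing their index is a classical theme, which goes back at least to Lehner's work \cite{lehner} on the $j$-function. For modular forms with poles in the upper half-plane it came to attention through an observation of Broadhurst and Zudilin \cite{broadhurstzudilin}, proved by Li and Neururer \cite{lineururer} and extended by Pa\c{s}ol and Zudilin \cite{pasolzudilin}. We call a meromorphic modular form $\sum_{n\geq 1}c(n)q^n$ of weight $2k$ for $\Gamma := \SL_2(\Z)$ \emph{magnetic} if $c(n) \in n^{k-1}\Z$ for all $n$. We call it \emph{almost magnetic} if a positive integer multiple of it is magnetic.

Let $k \geq 2$, let $d \equiv 0,1 \pmod 4$, and let $D$ be a fundamental discriminant with $dD<0$. L\"obrich and Schwagenscheidt \cite{ls} studied the meromorphic modular forms
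\[
f_{k,d,D}(\tau) := C_{k,d,D}\sum_{Q \in \mathcal{Q}_{dD}}\chi_D(Q)Q(\tau,1)^{-k}
\]
of weight $2k$. Here $\mathcal{Q}_{dD}$ is the set of positive definite integral binary quadratic forms of discriminant $dD$, $\chi_D$ is the genus character, and $C_{k,d,D}>0$ is the normalizing constant of \cite{ls}. For a finitely supported sequence $\underline{\lambda} = (\lambda_m)$ of integers we put
\[
f_{k,d,D,\underline{\lambda}} := \sum_{m \geq 1}\lambda_m f_{k,d,D}|T_m.
\]
The sequence is a \emph{relation} if $\sum_m \lambda_m c_g(m) = 0$ for all $g = \sum_m c_g(m)q^m$ in the space $S_{2k}$ of cusp forms. Theorems 1.1 and 1.2 of \cite{ls} contain the following statements.
\begin{enumerate}
\item[(A)] There is a cusp form $g_{k,d,D}$ such that $f_{k,d,D}-g_{k,d,D}$ has integral coefficients.
\item[(B)] If $\underline{\lambda}$ is a relation, then $f_{k,d,D,\underline{\lambda}}$ is magnetic.
\end{enumerate}
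In Remark 1.3 of \cite{ls} the authors ask whether one can do without the Hecke operators in (B), that is, whether there is always a cusp form $g$ such that $f_{k,d,D}-g$ is magnetic.

Since then, (B) has been complemented in several ways. Zhang \cite{zhang} proved supercongruences, again after applying a relation. Allen, Long, and Saad \cite{allenlongsaad} and Bordignon \cite{bordignon} obtained congruences of Atkin and Swinnerton-Dyer type from $p$-adic cohomology, and Shvets \cite{shvets} treated examples of level two. In the opposite direction, B\"onisch, Duhr, and Maggio \cite{bdm}, Section 5, conjectured that a form of the above kind with rational coefficients is almost magnetic only if its periods vanish modulo its residues. This suggests that the answer to the question is negative, but we are not aware of a case in which this has been proved. Our first result answers the question.

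\begin{theorem}\label{theorem question}
If $k \geq 10^{22}(dD)^2$, then there is no cusp form $g \in S_{2k}$ such that $f_{k,d,D}-g$ is almost magnetic.
\end{theorem}

Thus for every pair $(d,D)$ the answer is negative in all but finitely many weights. More generally, we have the following converse to (B).

\begin{theorem}\label{theorem hecke}
For all $k,d,D$ there is a Galois stable set $\cB$ of normalized Hecke eigenforms in $S_{2k}$, with
\[
\#\cB \geq \left\lfloor \left(\frac{k}{10^{22}(dD)^2}\right)^{\frac16}\right\rfloor,
\]
such that the following are equivalent for every finitely supported sequence $\underline{\lambda}$ of integers.
\begin{enumerate}
\item There is a cusp form $g \in S_{2k}$ such that $f_{k,d,D,\underline{\lambda}}-g$ is almost magnetic.
\item We have $\sum_m \lambda_m c_h(m) = 0$ for all $h \in \cB$.
\end{enumerate}
In particular, if $k \geq 10^{22}(dD)^2$ and the normalized eigenforms in $S_{2k}$ form a single Galois orbit, then (1) holds if and only if $\underline{\lambda}$ is a relation.
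\end{theorem}

Maeda's conjecture \cite{hidamaeda} predicts that there is always only one Galois orbit.

In Section~\ref{section converse} we deduce both theorems from a general lower bound for the poles of a magnetic modular form. Let $\mathbb{S}_{2k}$ be the space of meromorphic modular forms of weight $2k$ for $\Gamma$ which vanish at $i\infty$ and which, near each pole, differ by a holomorphic function from a constant multiple of $Q(\tau,1)^{-k}$ for a positive definite integral binary quadratic form $Q$. It contains $S_{2k}$ and all $f_{k,d,D,\underline{\lambda}}$. For $f \in \mathbb{S}_{2k}$ we put
\[
\Sigma(f) := \sum_{z}\imag(z)^2,
\]
where $z$ runs through the poles of $f$ in $\H$ modulo translation by integers.

\begin{theorem}\label{theorem general}
Let $f = \sum_{n \geq 1}c(n)q^n \in \mathbb{S}_{2k}$ have integral coefficients and at least one pole. Let $r$ be an integer with $1 \leq r \leq k-1$ and
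\begin{align}\label{eq hypothesis}
r^2 \geq 10^{10}\,\Sigma(f)\,k^{\frac32}\sqrt{\log(2k/r)}.
\end{align}
Then the primes $p$ such that $p^r \nmid c(pn)$ for some $n \in \N$ have lower density at least $\frac{1}{4096k}$ among all primes.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For fixed $d,D$ and $\varepsilon>0$ and large $k$, Theorem~\ref{theorem general} shows that subtracting a cusp form from $f_{k,d,D}$ cannot even produce the divisibility $n^r \mid c(n)$ with $r \geq k^{3/4+\varepsilon}$.
\item Nothing is gained in Theorem~\ref{theorem question} by allowing divisibility in the algebraic integers. By (A) the coefficients would lie in a number field, and we could take the trace to $\Q$.
\item Taking $r=k-1$ shows that $\Sigma(f) \gg \sqrt{k}$ for every magnetic $f \in \mathbb{S}_{2k}$ with a pole. On the other hand, Theorem 4.1 of \cite{ls}, applied to the first element of the Duke--Jenkins basis \cite{dukejenkins} in weight $\frac32-k$, gives such forms whose poles have discriminants of size $O(k)$, so that $\Sigma(f) \ll k^2$. Hence polynomial growth in $k$ is correct. We do not determine the optimal exponent, and we have not tried to optimize the constants.
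\item Our results fall short of the conjecture of \cite{bdm}. In particular, they say nothing about $f_{k,d,D}$ when $k < 10^{22}(dD)^2$.
\end{enumerate}
\end{remark}

The proof of Theorem~\ref{theorem general} is given in Section~\ref{section general}. If $p^r \mid c(pn)$ for all $n$, we show that the Eichler integral of $f$ is congruent, to a precision of about $p^{r/2}$, to a nearly holomorphic modular form of weight $O(kp)$ divided by a fixed modular form. This forces a certain determinant of Fourier coefficients to be highly divisible. The logarithmic singularities of the Eichler integral make the entries of this determinant exponentially large. However, the monodromy around a pole is the $(k-1)$-th power of a quadratic polynomial, and as a consequence each pole contributes only a matrix of small rank. For large $k$ the determinant is then too small to be non-zero. The general strategy is that of interpolation determinants and slope inequalities, see Laurent \cite{laurent}, Bost \cite{bost}, and, for modular forms, the related work of Calegari, Dimitrov, and Tang \cite{cdt}. The non-vanishing is proved by a variant of Shidlovsky's lemma, compare \cite{bertrandbeukers}.

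Finally, we show that the obstruction in Theorem~\ref{theorem question} is global, since the Hecke operators can be removed from (B) at each single prime. We write $S_{2k}(\Z_p)$ and $S_{2k}(\Q_p)$ for the spans over $\Z_p$ and $\Q_p$ of the cusp forms with integral coefficients.

\begin{proposition}\label{proposition local}
For all $k,d,D$ and every prime $p$ there is a form $g_p \in S_{2k}(\Q_p)$ such that the coefficients $c(n)$ of $f_{k,d,D}-g_{k,d,D}-g_p$ have the property that $c(n)/n^{k-1}$ is bounded in $\Q_p$. If $p$ does not divide the determinant of $T_p$ on $S_{2k}$, then $g_p$ is unique and $c(n) \in n^{k-1}\Z_p$ for all $n$.
\end{proposition}

The form $g_p$ is constructed in Section~\ref{section local} as a $p$-adic limit, in analogy with the work of Guerzhoy, Kent, and Ono \cite{gko} on mock modular forms.

In the next section we collect the facts on nearly holomorphic forms, Eichler integrals, and reduction modulo $p$ that we need. The three sections after it contain the proofs.

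\section{Preliminaries}

Throughout we put $\kappa := 2k-2$, $q = \exp(2\pi i \tau)$, and $\theta := q\frac{d}{dq}$. We let $E_w$ be the Eisenstein series with constant term $1$, and $\Delta = (E_4^3-E_6^2)/1728$, $j = E_4^3/\Delta$. The Serre derivative of a form $h$ of weight $w$ is $\vartheta h := \theta h-\frac{w}{12}E_2h$. We write $(x)_\nu := x(x-1)\cdots(x-\nu+1)$.

\subsection{Nearly holomorphic modular forms}

We refer to \cite{zagier}, Section 5, for the following. Let $X$ be an indeterminate, which stands for $-1/(4\pi \imag \tau)$, and put $Y := E_2+12X$. By a \emph{form of weight $w$} we mean a polynomial $\sum_\nu h_\nu Y^\nu$ in which $h_\nu$ is a meromorphic modular form of weight $w-2\nu$. Its \emph{degree} is the degree in $Y$, or equivalently in $X$. For a polynomial $F$ in $X$ we write $[F]_\nu$ for the coefficient of $X^\nu$. The raising operator
\[
\delta_w := \theta+wX-X^2\partial_X
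\]
maps forms of weight $w$ to forms of weight $w+2$. These operators combine to a derivation $\delta$ on the graded ring of all forms, with $\delta Y = \frac{1}{12}(Y^2-E_4)$ and $\delta h = \vartheta h+\frac{w}{12}Yh$ for $h$ modular of weight $w$. For $F$ of weight $w$ we have
\begin{align}\label{eq iterated raising}
\delta^eF = \sum_{\nu}\sum_{l=0}^{e}\binom{e}{l}(w-\nu+e-1)_l\, X^{\nu+l}\,\theta^{e-l}[F]_\nu.
\end{align}

The operator $\delta_\kappa$ acts on all polynomials $F(\tau,X)$ of degree at most $\kappa$ whose coefficients are functions of $\tau$, and it preserves this degree bound. If we put
\[
F^\sharp(\tau,x) := (\tau-x)^\kappa F\left(\tau,\frac{1}{2\pi i(\tau-x)}\right),
\]
which is a polynomial in $x$ of degree at most $\kappa$, then
\begin{align}\label{eq sharp}
(\delta_\kappa F)^\sharp = \theta F^\sharp.
\end{align}
If $F$ is a form of weight $\kappa$, then $\tau \mapsto F^\sharp(\tau,\cdot)$ is equivariant for the usual action of $\Gamma$ on $\C[x]_{\leq \kappa}$. Recall that this representation is irreducible.

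\subsection{The Eichler integral}\label{section eichler}

Let $f = \sum_{n\geq 1} c(n)q^n \in \mathbb{S}_{2k}$ have integral coefficients and at least one pole. For $\imag(\tau)$ large we define
\begin{align}\label{eq eichler}
s(\tau,X) := 2\pi i\int_{i\infty}^\tau f(z)\big(1+2\pi i(z-\tau)X\big)^\kappa dz = \sum_{\nu=0}^{\kappa}(-1)^\nu(\kappa)_\nu X^\nu\sum_{n \geq 1}\frac{c(n)}{n^{\nu+1}}q^n.
\end{align}
It satisfies $\delta_\kappa s = f$. For a pole $z$ of $f$ we put
\[
R_z(\tau,X) := \big(1+2\pi i(z-\tau)X\big)\big(1+2\pi i(\overline{z}-\tau)X\big).
\]

\begin{lemma}\label{lemma monodromy}
The residue of $f^\sharp$ at a pole $z$ is a non-zero multiple of $(R_z^{k-1})^\sharp$, and analytic continuation around $z$ changes $s$ by a non-zero constant multiple of $R_z^{k-1}$. For each $\tau$, the polynomials $R_z(\tau,X)^{k-1}$ span $\C[X]_{\leq \kappa}$ as $z$ runs through the poles.
\end{lemma}

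\begin{proof}
Up to a non-zero constant, the residue of $f^\sharp = f(\tau)(\tau-x)^\kappa$ at $z$ is
\[
\Res_{\tau=z}\frac{(\tau-x)^{2k-2}}{(\tau-z)^k(\tau-\overline{z})^k}.
\]
This polynomial in $x$ has degree at most $\kappa$ and vanishes to order exactly $k-1$ at $x=z$. It is the negative of the residue at $\overline z$, so it also vanishes to order $k-1$ at $x=\overline z$. Hence it is a non-zero multiple of $(z-x)^{k-1}(\overline z-x)^{k-1} = (R_z^{k-1})^\sharp$. The second claim follows from $\theta s^\sharp = f^\sharp$. Since the set of poles is stable under $\Gamma$, the polynomials $(R_z^{k-1})^\sharp$ span a non-zero invariant subspace of $\C[x]_{\leq \kappa}$, which gives the last claim.
\end{proof}

Let $H$ be the modular form with constant term $1$ which has simple zeros at the poles of $f$ and no other zeros in $\H$. It is a product of factors $E_4$, $E_6$, and $E_4^3-j(z)\Delta$. The values of $j$ at the poles form a Galois stable set of algebraic integers, so $H \in \Z[E_4,E_6,\Delta]$, and also $H^kf \in \Z[E_4,E_6,\Delta]$. Put $M^! := \Q[E_4,E_6,\Delta^{-1}]$. As $H$ and $\vartheta H$ have no common zero in $\H$, the form $\vartheta H$ is invertible modulo $H$ in $M^!$.

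\begin{lemma}\label{lemma simple poles}
We can write $f = \delta v+\eta$, where $v \in H^{-k}M^![Y]$ has weight $\kappa$, both $v$ and $\eta$ have degree at most $\kappa$, and
\[
\eta \in \frac{\gamma\,(Y-\epsilon)^{k-1}}{H}+M^![Y].
\]
Here $\gamma,\epsilon \in M^!$ are homogeneous, $\epsilon$ has weight $2$, and $\gamma$ is invertible modulo $H$.
\end{lemma}

\begin{proof}
For $u \in M^![Y]$ and $e \geq 1$ we have $\delta(u/H^e) \in -eu\,\vartheta H/H^{e+1}+H^{-e}M^![Y]$. Since $\vartheta H$ is invertible modulo $H$, we can lower the order of the poles of $f$ step by step, subtracting $\delta$ of forms of weight $\kappa$ and degree at most $\kappa$, until $H\eta \in M^![Y]$. By \eqref{eq sharp} the residues of $\eta^\sharp$ and $f^\sharp$ agree. Hence by Lemma~\ref{lemma monodromy} the value of $H\eta$ at a zero $z$ of $H$ is a non-zero multiple of
\[
R_z(z,X)^{k-1} = (1+4\pi\imag(z)X)^{k-1}.
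\]
In particular, the coefficient $\gamma$ of $Y^{k-1}$ in $H\eta$ is invertible modulo $H$. Choose $\epsilon$ such that $-(k-1)\gamma\epsilon$ is congruent modulo $H$ to the coefficient of $Y^{k-2}$. Then $H\eta-\gamma(Y-\epsilon)^{k-1}$ vanishes at all zeros of $H$, so it is divisible by $H$.
\end{proof}

\subsection{Reduction modulo $p$}

For a prime $p \geq 5$ we put
\[
\cR := \Z_{(p)}[E_4,E_6,\Delta^{-1}], \qquad A := E_{p-1}, \qquad B := E_{p+1}, \qquad \ell := AY-B, \qquad Z := \ell/A.
\]
We use the following standard facts, see \cite{swinnertondyer}. The forms $A$ and $B$ lie in $\cR$, their $q$-expansions satisfy $A \equiv 1$ and $B \equiv E_2 \pmod p$, and their images in the factorial ring $\cR/p$ are coprime. Moreover, a form of weight $w$ in $\cR$ lies in $p^e\cR$ as soon as its coefficients of index at most $w/12$ are divisible by $p^e$ (Sturm's bound).

Let $\cF$ be the graded ring obtained from $\cR$ by inverting all homogeneous elements not divisible by $p$. The derivation $\delta$ acts on $\cF[Y]$. In each fixed weight, the $q$-expansion map $\cF[Y]/p \to \F_p((q))[X]$ is injective. The second congruence below is a version of the formula for the $p$-th power of the Ramanujan vector field, compare \cite{bianchini}.

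\begin{lemma}\label{lemma p-curvature}
We have $\delta\ell \equiv 0 \pmod p$. If $u \in \cF[Y]$ has weight $\kappa$, then
\begin{align}\label{eq p-curvature}
\delta^pu \equiv A^2\delta u-\tfrac{1}{12}\Psi u \pmod p, \qquad \Psi := \kappa A\ell-\ell^2\partial_Y.
\end{align}
If $F \in \cF[Y]$ has weight $\kappa+2$ and degree at most $\kappa$, then $\delta^{p-1}F$ has degree at most $\kappa$ modulo $p$.
\end{lemma}

\begin{proof}
It suffices to compare $q$-expansions modulo $p$, where $A \equiv 1$ and $\ell \equiv 12X$. First, $\delta_{p+1}X = pX^2$. Next, \eqref{eq iterated raising} gives $\delta^pu \equiv \theta^pu \equiv \theta u = \delta u-(\kappa X-X^2\partial_X)u$, which is \eqref{eq p-curvature} since $\partial_X = 12\partial_Y$. The last claim follows from \eqref{eq iterated raising}, because $p \mid (\kappa-\nu+p)_l$ if $\nu \leq \kappa<\nu+l$.
\end{proof}

\section{The proofs of Theorems~\ref{theorem question} and \ref{theorem hecke}}\label{section converse}

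In this section we assume Theorem~\ref{theorem general}. If $f \in \mathbb{S}_{2k}$ has a pole, then it has one in the standard fundamental domain, so $\Sigma(f) \geq \frac34$. For $k \geq 4$ we have $(k-1)^2 \geq k^2/2$ and $\log(2k/(k-1)) \leq 1$. Hence Theorem~\ref{theorem general} with $r=k-1$ shows that every almost magnetic $f \in \mathbb{S}_{2k}$ with a pole satisfies
\begin{align}\label{eq sigma bound}
\Sigma(f) > \frac{\sqrt k}{2\cdot 10^{10}}.
\end{align}
For $k<4$ this is trivial.

\begin{lemma}\label{lemma poles}
Let $\underline\lambda \neq 0$, and let $\mu$ be the largest index with $\lambda_\mu \neq 0$. Then $f_{k,d,D,\underline\lambda}$ has a pole, and $\Sigma(f_{k,d,D,\underline\lambda}) \leq 2\mu^3|dD|$.
\end{lemma}

\begin{proof}
Up to a constant factor, $f_{k,d,D}|T_m$ is the sum of $\gamma^{-2k}f_{k,d,D}\big(\frac{\alpha\tau+\beta}{\gamma}\big)$ over $\alpha\gamma=m$ and $\beta$ modulo $\gamma$. It is therefore a sum of multiples of $Q(\tau,1)^{-k}$ with $Q = [a,b,c]$ of discriminant $m^2dD$. For given $a$ there are at most $2\sqrt a$ possible values of $b$ modulo $2a$, see the proof of Lemma 5.1 in \cite{ls}. Thus
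\[
\Sigma(f_{k,d,D}|T_m) \leq \sum_{a \geq 1}2\sqrt a\,\frac{m^2|dD|}{4a^2} \leq 2m^2|dD|,
\]
and we sum this over $m \leq \mu$.

The highest poles of $f_{k,d,D}$ come from the forms with $a=1$, for which $\chi_D = 1$. They form a single class $z_0+\Z$. So among all the above summands with $m \leq \mu$, only the one with $\alpha=1$, $\beta = 0$, $\gamma=\mu$ has a pole at $\mu z_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem hecke}]
Let $\mathbb{T} = \bigoplus_m \Q T_m$ be the abstract Hecke algebra in weight $2k$. Let $J$ be the set of $T \in \mathbb{T}$ such that $f_{k,d,D}|T$ differs from an almost magnetic form by a cusp form. The formula
\begin{align}\label{eq hecke}
c_{f|T_m}(n) = \sum_{e \mid (m,n)}e^{2k-1}c_f(mn/e^2)
\end{align}
shows that $T_m$ preserves magnetic forms, so $J$ is an ideal. By (B) it contains the annihilator $I$ of $S_{2k}$. The ring $\mathbb{T}/I$ is a product of number fields, one for each Galois orbit of normalized eigenforms. Hence $J$ is the annihilator of a Galois stable set $\cB$ of normalized eigenforms, and $\dim_\Q \mathbb{T}/J = \#\cB$. This gives the equivalence of (1) and (2).

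The ideal $J$ contains a non-zero integral combination of the $T_m$ with $m \leq \#\cB+1$. By Lemma~\ref{lemma poles} and \eqref{eq sigma bound} we obtain
\[
(\#\cB+1)^3 > \frac{\sqrt k}{4\cdot 10^{10}|dD|},
\]
which implies the stated bound. For $k \geq 10^{22}(dD)^2$ the set $\cB$ is not empty, so it contains all normalized eigenforms if these form one Galois orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem question}]
Since $\cB$ is not empty, $\underline\lambda = (1,0,0,\dots)$ violates condition (2) of Theorem~\ref{theorem hecke}.
\end{proof}

\section{The proof of Theorem~\ref{theorem general}}\label{section general}

We fix $f$ and $r$ as in the theorem, keep the notation of Section~\ref{section eichler}, and put $t := \lfloor r/2\rfloor$. For all but finitely many primes $p > \kappa+2$, the forms $H^kv$, $H\eta$, $\gamma$, and $\epsilon$ from Lemma~\ref{lemma simple poles} lie in $\cR[Y]$, the congruence $H\eta \equiv \gamma(Y-\epsilon)^{k-1} \pmod H$ holds in $\cR[Y]$, and $\gamma$ and $\vartheta H$ are invertible modulo $H$ in $\cR$. We call such a prime \emph{good} if in addition $p^r \mid c(pn)$ for all $n$. All other primes are called \emph{bad}. We have to bound the lower density of the bad primes from below.

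\subsection{The Eichler integral modulo powers of a good prime}

Let $p$ be good. Since $Z \in 12X+p\Z_{(p)}[[q]]$, we have
\[
\m := (p,X) = (p,Z) \subset \Z_{(p)}((q))[X].
\]
The series $s$ is not $p$-integral. We therefore also let $\n_e$ be the set of elements of $\Q[[q]][X]$ in which the coefficient of $X^\nu q^n$ lies in $p^{e-\nu}\Z_{(p)}$ whenever $\nu<e$ and $n<p^2$. It is a module over $\Z_{(p)}[[q]][X]$. The operator $\partial_X$ maps $\m^e$ to $\m^{e-1}$ and $\n_e$ to $\n_{e-1}$.

\begin{proposition}\label{proposition algebraic}
There are forms $\sigma \in \Z_{(p)}[[q]][X]$ and $\sigma' \in A^{-\kappa}H^{-k}\cR[Z]$, both of weight $\kappa$ and degree at most $\kappa$, such that $s-\sigma \in \n_t$ and $\sigma-\sigma' \in \m^t$.
\end{proposition}

The point is that the exponents of $A$ and $H$ do not depend on $p$. We first construct $\sigma$, following Serre's $p$-adic approximation of negative powers of $\theta$ \cite{serre}.

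\begin{lemma}\label{lemma sigma}
There is a form $\sigma \in \cR[\frac{1}{AH}][Y]$ of weight $\kappa$ and degree at most $\kappa$, with expansion in $\Z_{(p)}[[q]][X]$, such that $s-\sigma \in \n_t$ and $\delta\sigma \equiv f \pmod{p^r}$.
\end{lemma}

\begin{proof}
Put $e := (p-1)p^r$, and let $s^{[p]}$ be obtained from \eqref{eq eichler} by deleting the terms with $p \mid n$. By \eqref{eq iterated raising} we have
\[
\delta^{e-1}f = \sum_\nu\binom{e-1}{\nu}(\kappa+e)_\nu X^\nu\theta^{e-1-\nu}f \equiv s^{[p]} \pmod{p^r},
\]
because $e \mid (\kappa+e)_\nu$ for $\nu>\kappa$, and $\binom{e-1}{\nu} \equiv (-1)^\nu$ for $\nu \leq \kappa<p$. The form $A^{-2p^r}\delta^{e-1}f$ has weight $\kappa$ and satisfies the same congruence. Its coefficients at $Y^\nu$ with $\nu>\kappa$ are divisible by $p^r$, and we define $\sigma$ by deleting them. Then
\[
\delta\sigma \equiv \sum_{p \nmid n}c(n)q^n \equiv f \pmod{p^r},
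\]
since $p$ is good. For $n<p^2$ the coefficient of $X^\nu q^n$ in $s-s^{[p]}$ has valuation at least $r-\nu-1 \geq t-\nu$.
\end{proof}

We now bound the poles of $\sigma$ locally. Let $\varpi$ be a homogeneous prime element of $\cR/p$. Let $\cO \subset \cF$ be obtained from $\cR$ by inverting the homogeneous elements whose reduction is prime to $\varpi$. Note that $\cO \cap p\cF = p\cO$. We put
\[
\cP := \cO[Y]_{\leq \kappa}, \qquad J_e := \cF[Y]_{\leq \kappa} \cap (p,\ell)^e\cF[Y].
\]
Let $\ell' := 1$ if $\varpi \nmid A$, and $\ell' := Y$ if $\varpi \mid A$. In the second case $B$ is a unit in $\cO$. In both cases the forms $b_\nu := \ell^\nu\ell'^{\,\kappa-\nu}$ with $0 \leq \nu \leq \kappa$ are an $\cO$-basis of $\cP$. They are related to the powers $Z^\nu$ by a triangular matrix which is invertible over $\cF$, with $Z^\nu \mid b_\nu$. Therefore
\begin{align}\label{eq coordinates}
J_e = \bigoplus_{\nu=0}^{\kappa}p^{\max(e-\nu,0)}\cF Z^\nu = \bigoplus_{\nu=0}^{\kappa}p^{\max(e-\nu,0)}\cF\, b_\nu.
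\end{align}
A direct computation gives
\begin{align}\label{eq psi}
\Psi b_\nu = (\kappa-\nu)\,C\,b_{\nu+1}, \qquad \Psi b_\kappa = 0,
\end{align}
where $C=A$ in the first case and $C=B$ in the second, so that $C$ is a unit in $\cO$.

\begin{lemma}\label{lemma regularity}
Let $0 \leq e \leq \kappa$, and let $u \in \cF[Y]_{\leq \kappa}$ have weight $\kappa$. If $\delta u \in \cP+J_e$, then $u \in \cP+J_{\lfloor e/2\rfloor}$.
\end{lemma}

\begin{proof}
We use induction on $e$, the cases $e \leq 1$ being trivial. The derivation $\delta$ preserves $\cO[Y]$ and, by Lemma~\ref{lemma p-curvature}, the powers of the ideal $(p,\ell)$. We apply $\delta^{p-1}$ to the two homogeneous summands of $\delta u$. The last claim of Lemma~\ref{lemma p-curvature} shows that $\delta^pu \in \cP+J_e$ modulo $p$. By \eqref{eq p-curvature} the same holds for $\Psi u$. Hence, by \eqref{eq coordinates} and \eqref{eq psi}, the coordinates of $u$ at $b_0,\dots,b_{e-2}$ lie in $\cO+p\cF$. So we can write
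\[
u = u'+u''+pu_1, \qquad u' \in \cP, \quad u'' \in J_{e-1}, \quad u_1 \in \cF[Y]_{\leq\kappa},
\]
with all summands of weight $\kappa$. It follows that $p\,\delta u_1 \in \cP+J_{e-1}$. Looking at the coordinates and using $\cO \cap p\cF = p\cO$, we get $\delta u_1 \in \cP+J_{e-2}$. By induction $u_1 \in \cP+J_{\lfloor e/2\rfloor-1}$. Since $e-1 \geq \lfloor e/2\rfloor$, this proves the lemma.
\end{proof}

The next lemma shows that the poles of $f$ do not interfere.

\begin{lemma}\label{lemma residue}
We have $\eta \in \cP+J_{k-1}$.
\end{lemma}

\begin{proof}
This is clear if $\varpi \nmid H$, so let $\varpi \mid H$. Since $\vartheta H$ is invertible modulo $H$, the reduction of $H$ is square-free. Hence an element of $\cO$ whose reduction is divisible by $\varpi$ lies in $p\cO+H\cO$. It suffices to show that $Y-\epsilon$ is congruent modulo $H$ to a polynomial of degree at most $2$ in the ideal $(p,\ell)$ of $\cO[Y]$, because then $(Y-\epsilon)^{k-1} \in J_{k-1}+H\cP$.

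If $\varpi \mid A$, then $\ell \equiv -B$ modulo $(p,H)$. Thus $Y-\epsilon \equiv -B^{-1}\ell\cdot(Y-\epsilon)$ modulo $(p,H)$, as required.

If $\varpi \nmid A$, we apply \eqref{eq p-curvature} to $u = \sigma-v$, which satisfies $\delta u \equiv \eta \pmod p$. We obtain $\delta^{p-1}\eta \equiv A^2\eta$ modulo $(p,\ell)$. On the other hand, $H\eta \in \cR[Y]$ and
\[
H^p\delta^{p-1}\eta \equiv (p-1)!\,(\vartheta H)^{p-1}\gamma\,(Y-\epsilon)^{k-1} \pmod H.
\]
Substituting $Y = B/A$ and reducing modulo $(p,\varpi)$, we find $\epsilon \equiv B/A$. Thus $Y-\epsilon \equiv A^{-1}\ell$ modulo $(p,H)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition algebraic}]
Put $u := \sigma-v = \sum_\nu u_\nu Z^\nu$ with $u_\nu \in \cR[\frac{1}{AH}]$. We have $\delta u \equiv \eta \pmod{p^r}$ and $r \leq k-1$. Hence $\delta u \in \cP+J_r$ by Lemma~\ref{lemma residue}, and $u \in \cP+J_t$ by Lemma~\ref{lemma regularity}. Since $Y = Z+B/A$, we have $\cP \subset A^{-\kappa}\cO[Z]$. Thus
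\[
A^\kappa u_\nu \in \cO+p^{t-\nu}\cF \qquad (\nu<t)
\]
for every $\varpi$. As $\cR/p$ is factorial, the reduction of $A^\kappa u_\nu$ lies in $\cR/p$. Subtracting a homogeneous lift, dividing by $p$, and repeating, we find homogeneous $G_\nu \in \cR$ with $A^\kappa u_\nu \equiv G_\nu \pmod{p^{t-\nu}}$. Now take $\sigma' := v+A^{-\kappa}\sum_{\nu<t}G_\nu Z^\nu$.
\end{proof}

\subsection{The auxiliary determinant}

We put
\[
\Lambda := \log(2k/r), \qquad a := \lceil 160\sqrt{k\Lambda}\,\rceil, \qquad \rho := \lfloor r/8\rfloor.
\]
Since $k\Lambda>1$, the hypothesis \eqref{eq hypothesis} gives
\begin{align}\label{eq a bound}
2a+1 \leq 323\sqrt{k\Lambda} \leq \frac{323\,r^2}{10^{10}\,\Sigma(f)\,k}.
\end{align}
As $\Sigma(f) \geq \frac34$ and $r<k$, this implies $a \leq r/8$. Hence $\rho \geq r/16$ and $2\rho+a \leq t$.

The operators
\[
\Omega^- := \partial_Y, \qquad \Omega^0 := Y\partial_Y, \qquad \Omega^+ := \kappa Y-Y^2\partial_Y
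\]
act on $\C[Y]_{\leq\kappa}$ and change the weight by $-2$, $0$, and $2$. Together with the identity they span a Lie algebra. Among the products of at most $a$ of them we choose a basis $\Omega_1,\dots,\Omega_m$ of the span of all such products in $\mathrm{End}(\C[Y]_{\leq\kappa})$. We let $w_\mu$ be the amount by which $\Omega_\mu$ raises the weight. The operators $(\Omega^-)^e(\Omega^0)^l$ with $e+l \leq a$ send $Y^\nu$ to $(\nu)_e\nu^lY^{\nu-e}$, so they are linearly independent because $a \leq \kappa$. Therefore
\begin{align}\label{eq m bound}
m \geq a^2/2 \geq 12800\,k\Lambda.
\end{align}
In particular $m \geq 2k$ and $m \geq 8\rho$.

Let $g_\mu$ be a monomial in $E_4$ and $E_6$ of weight $12a-w_\mu$. For a large integer $L$ we put
\[
N := mL, \qquad M := \lceil 2N/\rho\rceil,
\]
and we consider the $N$ operators
\[
\Phi_{\mu,l} := \Delta^lE_4^{3(L-l)}H^kg_\mu\,\Omega_\mu \qquad (1 \leq \mu \leq m,\ 0 \leq l<L).
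\]
They act on polynomials in $X$ of degree at most $\kappa$, linearly over the functions of $\tau$. They all raise the weight by the same amount $12L+O(1)$. From now on $L \to \infty$, and implied constants may depend on $f$ and $r$.

\begin{lemma}\label{lemma zero estimate}
Let $L$ be large, and let $\Phi$ be a non-trivial complex linear combination of the $\Phi_{\mu,l}$. Then $\ord_q[\Phi s]_\nu<M$ for some $\nu<\rho$.
\end{lemma}

\begin{proof}
Let $\cV$ be the $\C(j)$-vector space of forms of weight $\kappa$ and degree at most $\kappa$. It has the basis $v_\nu := (E_6/E_4)^{k-1-\nu}Y^\nu$. Let $\cW$ be the $\C(j)$-vector space of operators with basis $\Omega_\mu' := \Delta^{-a}g_\mu\Omega_\mu$. We put $\nabla := (\theta j)^{-1}\delta_\kappa$. By \eqref{eq sharp}, $\nabla$ acts as $d/dj$ on the coefficients of $F^\sharp$. It preserves $\cV$, and since $\C[x]_{\leq \kappa}$ is irreducible under $\Gamma$, the only $\nabla$-stable subspaces of $\cV$ are $0$ and $\cV$.

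In the variables $\tau$ and $Y$ we have $\delta_\kappa = \theta+\frac{1}{12}\big(\Omega^+-E_4\Omega^--E_2(\kappa-2\Omega^0)\big)$. Hence, for $h$ modular of weight $-w_\mu$,
\[
[\delta_\kappa,h\Omega_\mu] = (\vartheta h)\,\Omega_\mu+\tfrac{h}{12}[\Omega^+-E_4\Omega^-,\Omega_\mu].
\]
So $\cW$ is stable under the commutator with $\nabla$. Since $\nabla s = f/\theta j \in \cV$, the space $\cW s+\cV$ is stable under $\nabla$.

If $\Phi_0 \in \cW$ and $\Phi_0s$ continues to a single-valued meromorphic function on $\H$, then $\Phi_0R_z^{k-1} = 0$ for all poles $z$, and therefore $\Phi_0=0$ by Lemma~\ref{lemma monodromy}. In particular, the $\Omega_\mu's$ and the $v_\nu$ together form a basis of $\cW s+\cV$.

We write $\Phi = \Delta^{L+a}H^k\Phi_0$ with $\Phi_0 = \sum_\mu P_\mu(j)\Omega_\mu' \neq 0$, where the $P_\mu$ are polynomials of degree at most $L$. Let $U := \Phi_0s$, and let $\cN$ be the $\C(j)$-span of all $\nabla^lU$. Its dimension $e$ satisfies $e \leq m+2k-1<2m$, and $U,\dots,\nabla^{e-1}U$ is a basis.

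We claim that $\cN \supset \cV$. Otherwise $\cN \cap \cV = 0$, so $\cN$ embeds into $(\cW s+\cV)/\cV \cong \cW$. Regard $\Phi_0$ as a matrix acting on the coefficients of $F^\sharp$. Its entries are meromorphic on $\H$, and they satisfy the same differential equation of order $e$ over $\C(j)$ as the coefficients of $U^\sharp$. The derivatives of $\Phi_0$ of order less than $e$ are linearly independent over $\C(j)$. They remain so over the meromorphic functions on $\H$, because the $\Omega_\mu'$ do. Hence the entries of $\Phi_0$ span the full solution space of the equation. Then $U$ is meromorphic on $\H$, which we have seen to be impossible.

By the claim, the image of $\cN$ in $\cW$ has dimension $e-\kappa-1$. We choose $e-\kappa-1$ of the coordinates at the $\Omega_\mu's$ which are independent on this image. Together with the coordinates at $v_0,\dots,v_\kappa$ they are independent on $\cN$. Let $W \in \C(j)$ be the determinant of these $e$ coordinates of $U,\dots,\nabla^{e-1}U$. It is non-zero, and its denominator divides a polynomial independent of $L$ and $\Phi$. Thus $\ord_qW \leq O(1)$.

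On $\cN$, all coordinates at the $\Omega_\mu's$ are linear combinations of the chosen ones. Moreover, the $v_\nu$ form a basis of $\C[[q]][X]_{\leq\kappa}$. Hence, if we replace the coordinates at $v_0,\dots,v_\kappa$ by the coefficients $[\,\cdot\,]_0,\dots,[\,\cdot\,]_\kappa$, then $W$ only changes by a unit in $\C[[q]]$. All entries of the new matrix have order at least $-L-O(1)$. Suppose that $\ord_q[\Phi s]_\nu \geq M$ for all $\nu<\rho$. Since $[\nabla F]_\nu$ only involves $[F]_\nu$ and $[F]_{\nu-1}$, there are then $\rho$ columns of order at least $M-L-O(1)$. We obtain
\[
\ord_qW \geq \rho M-eL-O(1) \geq L-O(1),
\]
which is a contradiction for large $L$.
\end{proof}

Consider the matrix with columns indexed by $(\mu,l)$ and rows indexed by $(\nu,n)$, where $\nu<\rho$ and $n<M$, whose entries are the coefficients of $X^\nu q^n$ in $\Phi_{\mu,l}s$. By Lemma~\ref{lemma zero estimate} it has a non-zero $N \times N$ minor $\cD \in \Q$. We estimate $\cD$ from below and from above.

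\subsection{The lower bound}

\begin{lemma}\label{lemma divisibility}
Let $p$ be a sufficiently large good prime with $L+kp \leq p^2$, and let $\Phi$ be an integral linear combination of the $\Phi_{\mu,l}$. Suppose that $\ord_q[\Phi s]_\nu \geq L+kp$ for all $\nu<2\rho$. Then the coefficient of $X^\nu q^n$ in $\Phi s$ lies in $p^\rho\Z_{(p)}$ for all $\nu<\rho$ and $n<p^2$.
\end{lemma}

\begin{proof}
We have $\Phi = H^k\sum_{e \leq a}\phi_e\partial_Y^e$ with $\phi_e \in \Z[E_4,E_6,\Delta,Y]$ of degree at most $2a$. Since $\partial_Y = \partial_Z = \frac{1}{12}\partial_X$ and $t-a \geq 2\rho$, Proposition~\ref{proposition algebraic} gives
\[
\Phi s-\Phi\sigma \in \n_{2\rho}, \qquad \Phi\sigma-\Phi\sigma' \in \m^{2\rho}, \qquad \Phi\sigma' = A^{-\kappa-2a}\sum_\nu G_\nu'Z^\nu.
\]
Here $G_\nu' \in \cR$ has weight at most $(\kappa+2a)(p-1)+12L+O(1)$, which is less than $12(L+kp)$ for large $p$. By the assumption on $\Phi s$, the form $\Phi\sigma$, and hence also $\Phi\sigma'$, lies in
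\[
\m^{2\rho}+q^{L+kp}\,\Z_{(p)}[[q]][X] = (p,Z)^{2\rho}+q^{L+kp}\,\Z_{(p)}[[q]][Z].
\]
Thus for $\nu<2\rho$ the coefficients of $G_\nu'$ of index less than $L+kp$ are divisible by $p^{2\rho-\nu}$. By Sturm's bound all its coefficients are. Hence $\Phi\sigma'$ and $\Phi\sigma$ lie in $\m^{2\rho}$, and so $\Phi s \in \n_{2\rho}$.
\end{proof}

\begin{lemma}\label{lemma lower bound}
Let $b(M)$ be the number of bad primes up to $M$. Then
\[
\log|\cD| \geq \frac{N^2}{16k}-2rN\,b(M)\log M-o(L^2).
\]
\end{lemma}

\begin{proof}
We estimate the terms of $\log|\cD| = \sum_p\ord_p(\cD)\log p$. Since $\rho+a \leq r$, the entries of $\cD$ are integral combinations of numbers $c(n)/n^e$ with $n<M$ and $e \leq r$, up to a factor $12^{-a}$. This factor contributes $O(N)$. Apart from it, the entries are $p$-integral if $p>M$, or if $p$ is good and $p>2\sqrt M$. Each of the remaining primes, of which there are at most $b(M)+2\sqrt M$, contributes at least $-rN\log M$.

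Now let $p$ be good with $2\sqrt M<p \leq P := N/(8\rho k)$. For large $L$ we have $L+kp \leq p^2$, because $L \leq M$. The $\Phi$ which satisfy the vanishing condition of Lemma~\ref{lemma divisibility} form a saturated sublattice of $\bigoplus\Z\Phi_{\mu,l}$, of corank at most
\[
2\rho(L+kp) \leq N/4+N/4.
\]
So after a unimodular change of columns, at least $N/2$ columns of $\cD$ are divisible by $p^\rho$. Hence $\ord_p(\cD) \geq \rho N/2$. By the prime number theorem and $P \leq M$, these primes contribute at least
\[
\frac{\rho N}{2}\big(P-b(M)\log M-o(L)\big).
\]
Adding up the contributions gives the lemma.
\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{lemma upper bound}
We have $\log|\cD| \leq \dfrac{3N^2}{64k}+o(L^2)$.
\end{lemma}

\begin{proof}
Choose $y_1$ with $\frac{\rho}{2000k} \leq y_1 \leq \frac{\rho}{1000k}$ which is not the imaginary part of a pole of $f$. We have $|\Delta(\tau)| \leq \imag(\tau)^{-6}$, and $E_4(iy) = y^{-4}E_4(i/y) \leq \frac32y^{-4}$ for $y \leq 1$. Hence on the half-plane $\imag(\tau) \geq y_1/2$ both $|\Delta|$ and $|E_4|^3$ are at most $K := 4(2/y_1)^{12}$. From $2/y_1 \leq 32000\cdot 2k/r$ and $\Lambda \geq \log 2$ we get $\log K \leq 200\Lambda$.

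For each pole $z$ with $y_z := \imag(z)>y_1$, let $I_z$ be the vertical segment from $z$ down to height $y_1$. On the complement of these segments in $\imag(\tau)>y_1$, the function $s$ is single-valued and periodic, and $H^ks$ is bounded. In the integral for the Fourier coefficients we move the path down to height $y_1$. By Lemma~\ref{lemma monodromy}, the coefficient of $X^\nu q^n$ in $\Phi_{\mu,l}s$ equals
\begin{align}\label{eq contour}
\int_{iy_1}^{1+iy_1}[\Phi_{\mu,l}s]_\nu\, q^{-n}d\tau+\sum_zc_z\int_{I_z}[\Phi_{\mu,l}R_z^{k-1}]_\nu\, q^{-n}d\tau.
\end{align}
Here $z$ runs through the finitely many poles with $y_z>y_1$ modulo $\Z$, and the constants $c_z$ depend only on $f$. The first integral is $O(K^L\exp(2\pi y_1M))$.

The operator $\Phi_{\mu,l}$ has order at most $a$ in $\partial_X$ and preserves the degree bound $\kappa$. Therefore
\[
\Phi_{\mu,l}R_z^{k-1} = R_z^{k-1-a}\sum_{e=0}^{2a}u_e(\tau)X^e
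\]
with holomorphic functions $u_e$ depending on $\mu$, $l$, and $z$. They are $O(K^L)$ on the disc $|\tau-z| \leq y_z-y_1/2$. We split each $u_e$ into its Taylor polynomial at $z$ of degree less than $n_z := \lceil 4\pi y_zM\rceil$ and a remainder. A point $\tau \in I_z$ of height $y \geq y_1$ satisfies
\[
\frac{|\tau-z|}{y_z-y_1/2} = 1-\frac{y-y_1/2}{y_z-y_1/2} \leq \exp\left(-\frac{y}{2y_z}\right).
\]
By Cauchy's estimates, the remainder at $\tau$ is $O(K^L\exp(-2\pi My))$. Since $n<M$, the remainders contribute $O(K^L)$ to \eqref{eq contour}. The Taylor polynomials contribute $O(K^L\exp(2\pi y_zM))$. This contribution depends on the column $(\mu,l)$ only through $(2a+1)n_z$ Taylor coefficients, and it is linear in them.

The matrix defining $\cD$ is thus a sum $\mathsf{B}+\sum_z\mathsf{B}_z$. The entries of $\mathsf{B}$ are $O(K^L\exp(2\pi y_1M))$. The entries of $\mathsf{B}_z$ are $O(K^L\exp(2\pi y_zM))$, and its rank is at most $(2a+1)n_z$. We expand $\cD$ by multilinearity in the columns. There are $\exp(O(N))$ terms, and a term vanishes if it contains more than $(2a+1)n_z$ columns of some $\mathsf{B}_z$. It follows that
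\begin{align*}
\log|\cD| &\leq NL\log K+2\pi y_1MN+2\pi M(2a+1)\sum_zy_zn_z+O(N\log N)\\
&\leq N^2\left(\frac{\log K}{m}+\frac{4\pi y_1}{\rho}+\frac{32\pi^2(2a+1)\Sigma(f)}{\rho^2}\right)+o(L^2).
\end{align*}
Each of the three terms in the bracket is at most $\frac{1}{64k}$. For the first this follows from \eqref{eq m bound}, for the second from the choice of $y_1$, and for the third from \eqref{eq a bound} and $\rho \geq r/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem general}]
We compare Lemmas~\ref{lemma lower bound} and \ref{lemma upper bound}. Using $N = \rho M/2+O(1)$ and $\rho \geq r/16$, we find
\[
b(M)\log M \geq \frac{N}{128kr}-o(L) \geq \frac{M}{4096k}-o(M).
\]
As $L$ runs through the large integers, $M$ runs through a sequence with bounded gaps. Hence the bad primes have lower density at least $\frac{1}{4096k}$. All but finitely many of them satisfy $p^r \nmid c(pn)$ for some $n$.
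\end{proof}

\section{The proof of Proposition~\ref{proposition local}}\label{section local}

Put $f := f_{k,d,D}-g_{k,d,D}$. We first show that $f|T_n$ is congruent modulo $n^{k-1}$ to an integral cusp form. Let $\varphi_l = q^l+O(q^{\dim S_{2k}+1})$, $1 \leq l \leq \dim S_{2k}$, be the usual integral basis of $S_{2k}$. For each $m$, the operator $T_m-\sum_lc_{\varphi_l}(m)T_l$ comes from a relation, so it annihilates $S_{2k}$ and by (B) maps $f$ to a magnetic form. Since \eqref{eq hecke} is symmetric in $m$ and $n$, this means that
\[
f|T_n \equiv \sum_lc_{f|T_n}(l)\,\varphi_l \pmod{n^{k-1}}.
\]

Let $G_e$ be the right-hand side for $n=p^e$. The recursion $T_{p^{e+1}} = T_{p^e}T_p-p^{2k-1}T_{p^{e-1}}$ gives
\begin{align}\label{eq recursion}
G_{e+1}-G_e|T_p+p^{2k-1}G_{e-1} \equiv 0 \pmod{p^{e(k-1)}} \qquad (e \geq 1).
\end{align}
For $p \nmid n$, the $n$-th coefficient of $(f-g_p)|T_{p^e}$ is $c(p^en)$. So it suffices to find $g_p$ with
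\begin{align}\label{eq goal}
G_e-g_p|T_{p^e} = O(p^{e(k-1)}),
\end{align}
where $O$ now refers to the $p$-adic absolute value.

Over a finite Galois extension of $\Q_p$, let $x_e$ be the coordinate of $G_e$ at a normalized eigenform $h$. Let $\alpha,\beta$ be the roots of $x^2-c_h(p)x+p^{2k-1}$, with $|\beta|_p \leq |\alpha|_p$, so that $|\beta|_p<|p|_p^{k-1}$. By \eqref{eq recursion}, the numbers $x_e' := x_e-\alpha x_{e-1}$ satisfy $x_{e+1}'-\beta x_e' = O(p^{e(k-1)})$. Hence $x_e' = O(p^{e(k-1)})$.

If $|\alpha|_p \leq |p|_p^{k-1}$, then $x_e = O(p^{e(k-1)})$, and we let the coordinate of $g_p$ at $h$ be $0$. Otherwise $x_e/\alpha^e$ converges to some $\xi$, and
\[
x_e = \xi\alpha^e+O(p^{e(k-1)}), \qquad c_h(p^e) = \frac{\alpha^{e+1}-\beta^{e+1}}{\alpha-\beta} = \frac{\alpha^{e+1}}{\alpha-\beta}+O(p^{e(k-1)}).
\]
In this case we take the coordinate $\xi(1-\beta/\alpha)$. This gives \eqref{eq goal}, and after averaging over the Galois group we may assume that $g_p \in S_{2k}(\Q_p)$.

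Now suppose that $T_p$ is invertible on $S_{2k}(\Z_p)$. Then so is $T_{p^e} \equiv T_p^e \pmod p$, and we can write $G_e = h_e|T_{p^e}$ with $h_e \in S_{2k}(\Z_p)$. The congruence \eqref{eq recursion} becomes
\[
(h_{e+1}-h_e)|T_{p^{e+1}} \equiv p^{2k-1}(h_e-h_{e-1})|T_{p^{e-1}} \pmod{p^{e(k-1)}}.
\]
By induction $h_{e+1} \equiv h_e \pmod{p^{e(k-1)}}$. The limit $g_p$ of the $h_e$ satisfies $G_e \equiv g_p|T_{p^e} \pmod{p^{e(k-1)}}$ for all $e \geq 0$, which gives $c(n) \in n^{k-1}\Z_p$. If $g$ is the difference of two admissible choices of $g_p$, then $g|T_{p^e} \to 0$ by \eqref{eq hecke}, so $g=0$. This finishes the proof.

\end{document}
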